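\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\WW}{{\mbox{\rm\tiny WW}}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}.\ }{\quad$\Box$\bigskip}

\begin{document}
\begin{center}
{\Large\bf Extended Green--Naghdi equations of arbitrary order:\\[0.5ex]
justification, ill-posedness,\\[0.5ex] and a globally well-posed correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cutting off the shallow water expansion of the water wave problem after the terms of order
$\delta^{2N}$ gives the shallow water equations for $N=0$, the Green--Naghdi equations for
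$N=1$, and Matsuno's extended Green--Naghdi equations for $N\geq2$. For even $N\geq2$ these
equations are known to be linearly ill-posed. For odd $N$ the dispersion relation is stable,
and it has been suggested that they approximate water waves with an error $O(\delta^{2N+2})$.
We settle this question for every odd $N\geq3$ over a flat bottom. In one horizontal dimension
the equations are well-posed uniformly in $\delta$ and the error estimate holds. In two or more
dimensions they are ill-posed: there are arbitrarily small irrotational data in Sobolev spaces
of any high order for which no solution exists, even if almost half of the derivatives may be
lost. Finally, one additional term, smaller than the truncation error, yields in every dimension
a local model of the same accuracy which is globally well-posed for data of any size.
\end{abstract}

\section{Introduction}
This paper determines which truncations of the shallow water expansion in the depth-averaged
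velocity can be solved, and how accurate their solutions are. The bottom is flat, and no
smallness is imposed on the amplitude of the wave.

Let $x\in\R^n$ be the horizontal coordinates and $y$ the height above the bottom. In
nondimensional variables the water occupies $\Omega=\{0<y<H(x,t)\}$, where $H=1+\eta$, and
$\delta$ denotes the ratio of the depth to the wavelength. The water wave equations for the
elevation $\eta$ and the surface potential $\phi$ are
\begin{equation}\label{WW}
\left\{
\begin{array}{l}
\partial_t\eta-\Lambda\phi=0,\\[0.5ex]
\displaystyle
\partial_t\phi+\eta+\frac12|\nabla\phi|^2
-\delta^2\frac{(\Lambda\phi+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)}=0.
\end{array}
\right.
\end{equation}
Here $\Lambda\phi=-\nabla\cdot\int_0^H\nabla\Phi\dd y$, and the velocity potential $\Phi$ solves
\begin{equation}\label{Laplace}
\delta^2\Delta\Phi+\partial_y^2\Phi=0\ \mbox{ in }\Omega,\qquad
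\Phi|_{y=H}=\phi,\qquad \partial_y\Phi|_{y=0}=0.
\end{equation}
The classical way to simplify \eqref{WW} is to introduce
\begin{equation}\label{average}
u=\frac1H\int_0^H\nabla\Phi\dd y,\qquad \sigma=\nabla\cdot u,
\end{equation}
and to expand in powers of $\delta^2$. The kinetic energy
$K=\frac12\int_\Omega(|\nabla\Phi|^2+\delta^{-2}(\partial_y\Phi)^2)$ becomes
\begin{align}\label{series}
K\sim\frac12\int_{\R^n}\biggl\{&H|u|^2+\frac{\delta^2}{3}H^3\sigma^2
-\frac{\delta^4}{45}H^5|\nabla\sigma|^2\\
&+\delta^6H^5\biggl(\frac{2}{945}\Bigl(H\Delta\sigma+\frac72\nabla\eta\cdot\nabla\sigma\Bigr)^2
+\frac1{90}(\nabla\eta\cdot\nabla\sigma)^2\biggr)-\cdots\biggr\}\dd x.\nonumber
\end{align}
We write $K_N=\frac12\int H|u|^2\dd x+F_N(\eta,\sigma)$ for the sum of the terms up to order
$\delta^{2N}$, and $f_N$, $g_N$ for the variational derivatives of $F_N$ with respect to
$\sigma$, $\eta$. With $D_t=\partial_t+u\cdot\nabla$, Hamilton's principle for the truncated
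energy gives
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t\eta+\nabla\cdot(Hu)=0,\\[0.5ex]
H(D_tu+\nabla\eta)=\nabla D_tf_N+\sigma\nabla f_N+H\nabla g_N.
\end{array}
\right.
\end{equation}
These are the shallow water equations if $N=0$ and the Green--Naghdi equations if $N=1$. For
general $N$ they are the extended Green--Naghdi equations, or $\delta^{2N}$ model, which
Y. Matsuno \cite{Matsuno2015,Matsuno2016} derived together with their Hamiltonian structure.

For $N\leq1$ the solvability of \eqref{model} and the error estimate
\begin{equation}\label{error}
|\eta^\WW(x,t)-\eta(x,t)|\lesssim\delta^{2N+2},
\end{equation}
where $\eta^\WW$ comes from \eqref{WW}, are well established; see Y. A. Li \cite{Li},
B. Alvarez-Samaniego and D. Lannes \cite{AL}, T. Iguchi \cite{Iguchi2009}, and V. Duch\^ene and
S. Israwi \cite{DI}. For even $N\geq2$ the linearization at rest is ill-posed
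\cite{Matsuno2016}; see also W. Choi \cite{Choi} for other choices of the velocity.
B. Khorbatly, I. Zaiter, and S. Israwi \cite{KZI,KI} justified modified versions of the
$\delta^4$ model in one dimension. For odd $N$ the dispersion relation is stable. On this ground
T. Iguchi \cite{Iguchi2018a} suggested that the $\delta^6$ model might satisfy \eqref{error}.
He himself went beyond the Green--Naghdi accuracy by another route: he justified the
Isobe--Kakinuma model at order $\delta^6$ in \cite{Iguchi2018a}, and at arbitrarily high order in
\cite{Iguchi2018b}. That model has additional unknowns, which are subject to constraints, and it
is solved locally in time under a Rayleigh--Taylor sign condition. To our knowledge,
\eqref{error} has not been proved for the equations \eqref{model} with any $N\geq2$.

We prove the following for every odd $N\geq3$.
\begin{enumerate}
\item If $n=1$, then \eqref{model} is well-posed uniformly in $\delta\in(0,1]$, with no
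sign condition other than positivity of the depth, and \eqref{error} holds.
\item If $n\geq2$, then \eqref{model} is ill-posed in Sobolev spaces, although its energy is
positive and its dispersion relation is stable. Hence for three-dimensional flows the
Green--Naghdi equations are the last well-posed member of the hierarchy.
\item In every dimension, adding to $K_N$ one local term of order higher than
$\delta^{2N+2}$ gives a model which satisfies \eqref{error} and has global solutions for all
smooth data of positive depth.
\end{enumerate}
The instability behind the second statement cannot be seen at a constant state. For $N=3$, a
short perturbation with wave vector $\xi$ grows, to leading order, at the rate
\begin{equation}\label{rate}
\frac{\delta^3H^2}{\sqrt{90}}\,|\xi\cdot\nabla\sigma|\,\frac{|\xi\wedge\nabla\eta|}{|\xi|}.
\end{equation}
It is caused by the last square displayed in \eqref{series}, and it vanishes when $n=1$.

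All orders can be treated at once because \eqref{series} is the Neumann series of the resolvent
of a nonnegative operator. Representations of this kind are familiar in the theory of composite
materials; see K. Golden and G. Papanicolaou \cite{GP}. The variational view of the case $N=1$
goes back to J. Miles and R. Salmon \cite{MS}. For fixed $\delta$, our existence proofs are close
in spirit to the work of M. Bauer and K. Modin \cite{BM}. They obtained local solutions on closed
manifolds for a class of elliptic kinetic energies, and global solutions when the energy is a sum
of terms $\int a_j(H)|\nabla^ju|^2$ of high enough order and there is no potential energy. The idea
of our correction term comes from there. Deducing nonexistence from microlocal smoothing is a
method of G. M\'etivier \cite{Metivier}, based on the theory of J.-M. Bony \cite{Bony}.

The paper is arranged as follows. Section \ref{sec:results} contains the statements. In
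Section \ref{sec:energy} we expand the kinetic energy. In Section \ref{sec:transform} we
rewrite the system in a form suitable for energy estimates, which are carried out in
Section \ref{sec:estimates}. The error estimate is proved in Section \ref{sec:justification},
and the ill-posedness in Section \ref{sec:ill}.

\bigskip
\noindent{\bf Notation}. \
The norms of $H^m(\R^n)$, $L^2(\R^n)$, and $L^p(\R^n)$ are written $\|\cdot\|_m$, $\|\cdot\|$,
and $|\cdot|_p$. We put
\[
\|v\|_{m,j}=\|(1-\delta^2\Delta)^{j/2}v\|_m .
\]
The inner products of $L^2(\R^n)$ and $L^2(\Omega)$ are $(\cdot,\cdot)$ and
$\langle\cdot,\cdot\rangle$. The operators $\nabla$, $\Delta$, $\partial^\alpha$, and
$D=-{\rm i}\nabla$ act on $x$ only.

\section{Main results}\label{sec:results}
We first write the terms of \eqref{series} in closed form. For a function $h(x,y)$, let $Gh$ be
the solution $V$ of $-\partial_y^2V=h$ which vanishes at $y=0$ and at $y=H(x)$. We put
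\begin{equation}\label{defF}
\cS=-\nabla\cdot G\nabla,\qquad W_j=\cS^j(y\sigma),\qquad
F_N=\frac12\sum_{j=0}^{N-1}(-1)^j\delta^{2j+2}\langle W_j,W_0\rangle .
\end{equation}
Since $Gy^j=(H^{j+1}y-y^{j+2})/((j+1)(j+2))$, each $W_j$ is a polynomial in $y$ and in the
derivatives of $\eta$ and $\sigma$. For instance,
\begin{equation}\label{W1}
W_1=-\frac16(H^2y-y^3)\Delta\sigma-\frac13Hy\,\nabla\eta\cdot\nabla\sigma .
\end{equation}
In particular, $f_N$ and $g_N$ are differential polynomials. The first theorem shows that
\eqref{defF} is indeed the expansion of $K$, and that its partial sums lie alternately below and
above $K$, whatever the size of $\delta$.

\begin{theorem}\label{th:envelope}
Let $\eta,\nabla\phi\in H^\infty(\R^n)$, $\inf H>0$, and $\delta>0$, and define $u$ by
\eqref{average}. Then for every $N\geq0$ we have
\[
0\leq(-1)^N(K-K_N)\leq\frac12\delta^{2N+2}\langle W_N,W_0\rangle .
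\]
\end{theorem}

We treat \eqref{model} together with its correction, for which the kinetic energy is
$K_N+\frac{\kappa}{2}\delta^{2r}\|\nabla^ru\|^2$ with $\kappa\in\{0,1\}$. Putting
$\cD p=D_tp+\sigma p+\sum_jp_j\nabla u_j$, the equations of motion are
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t\eta+\nabla\cdot(Hu)=0,\\[0.5ex]
\cD p=H\nabla\bigl(\frac12|u|^2+g_N-\eta\bigr),\qquad
p=Hu-\nabla f_N+\kappa(-\delta^2\Delta)^ru .
\end{array}
\right.
\end{equation}
For $\kappa=0$ this is \eqref{model}, because $\cD(Hu)=HD_tu+\frac12H\nabla|u|^2$ and
$\cD\nabla f=\nabla D_tf+\sigma\nabla f$. Our positive results concern the two cases
\begin{itemize}
\item[(A)] $N$ is odd, $n=1$, $\kappa=0$, and $r=N$;
\item[(B)] $N$ is odd, $n\geq1$, $\kappa=1$, and $r$ is an integer with $r>N+n/2+1$.
\end{itemize}
For $U=(\eta,u)$ we use the space $X^m=H^{m+r-1}\times H^{m+r}$ with the norm
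\[
\|U\|_{X^m}^2=\|\eta\|_m^2+\delta^2\|\eta\|_{m,r-1}^2+\|u\|_{m,r}^2 .
\]

\begin{theorem}\label{th:existence}
Assume {\rm(A)} or {\rm(B)}. Let $m>n/2+2$ be an integer and $M_0,c_0>0$.
\begin{enumerate}
\item[\rm(1)] There are $T,C>0$ with the following property. If $\delta\in(0,1]$,
$\|U_{(0)}\|_{X^m}\leq M_0$, and $1+\eta_{(0)}\geq c_0$, then \eqref{EP} has a unique solution
$U\in C([0,T];X^m)$ with $U(0)=U_{(0)}$. It satisfies $\|U(t)\|_{X^m}\leq C$ and $H\geq c_0/2$.
For fixed $\delta$ it depends Lipschitz continuously on such data in the norm of $X^{m-1}$.
\item[\rm(2)] In case {\rm(B)}, if $m\geq r$, then the solution extends to
$C([0,\infty);X^m)$, and $\inf_xH(x,t)>0$ for all $t$.
\end{enumerate}
\end{theorem}

The next theorem compares these solutions with water waves, on any time interval on which the
latter are uniformly smooth.

\begin{theorem}\label{th:justification}
Assume {\rm(A)} or {\rm(B)} and let $m>n/2+2$ be an integer. There is an integer $m_1$ such that
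for any $M_0,c_0,T>0$ there are $\delta_0,C>0$ with the following property. Let
$0<\delta\leq\delta_0$, and let $(\eta^\WW,\phi^\WW)$ be a solution of \eqref{WW} with
\begin{equation}\label{WWbound}
\|\eta^\WW(t)\|_{m_1}+\|\nabla\phi^\WW(t)\|_{m_1}\leq M_0,\qquad 1+\eta^\WW\geq c_0
\qquad(0\leq t\leq T).
\end{equation}
Define $u^\WW$ by \eqref{average}. Then the solution $(\eta,u)$ of \eqref{EP} with the initial
data $(\eta^\WW,u^\WW)|_{t=0}$ exists on $[0,T]$ and satisfies
\[
\|\eta^\WW(t)-\eta(t)\|_m+\|u^\WW(t)-u(t)\|_m\leq C\delta^{2N+2}\qquad(0\leq t\leq T).
\]
\end{theorem}

\begin{remark}{\rm
(1) For sufficiently smooth data of positive depth and small $\delta$, solutions satisfying
\eqref{WWbound} exist with $T$ independent of $\delta$; see \cite{AL,Iguchi2009} or
\cite[Theorem 2.3]{Iguchi2018a}.

(2) The correction in case (B) is a regularization and has no physical meaning of its own.
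Global existence for that model says nothing about global regularity for \eqref{WW}.
}\end{remark}

We turn to the uncorrected equations in dimension $n\geq2$. We call $(\eta,u)$
{\it irrotational} if $p/H$ is a gradient. For water waves the corresponding vector field is
$\nabla\phi$ (see Lemma \ref{lem:exact}), so this is the class of data for which the model is
intended. By a solution we mean a solution of \eqref{EP} in the sense of distributions with
$\inf H>0$. The following theorem says that a solution is, in most directions, almost twice as
smooth as it is assumed to be.

\begin{theorem}\label{th:smoothing}
Let $n\geq2$, $\kappa=0$, $\delta>0$, and let $N\geq3$ be odd. There is an integer
$\ell=\ell(n,N)\geq2N+1$ with the following property. Let $m\geq\ell$ be an integer, and let
$(\eta,u)\in C([-T,T];H^m(\R^n))$, $T>0$, be a solution which is irrotational at $t=0$. Suppose
that $x_0\in\R^n$ and a unit vector $\xi_0$ satisfy
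\begin{equation}\label{oblique}
\xi_0\cdot\nabla\sigma(x_0,0)\neq0,\qquad \xi_0\wedge\nabla\eta(x_0,0)\neq0 .
\end{equation}
Then there are $\theta,\omega\in C_0^\infty(\R^n)$, equal to $1$ near $x_0$ and near $\xi_0$,
respectively, with $0\notin{\rm supp}\,\omega$, such that
\[
\|\theta\,\omega(D/\lambda)\eta(0)\|=O(\lambda^{-2m+\ell})\qquad\mbox{as}\quad\lambda\to\infty .
\]
\end{theorem}

\begin{theorem}\label{th:nonexistence}
Let $n,\kappa,\delta,N,\ell$ be as in Theorem {\rm\ref{th:smoothing}}, and let $m_0\geq2\ell$ be
an integer. There are irrotational initial data, arbitrarily small in $H^{m_0}(\R^n)$, for which
\eqref{model} has no solution in $C([0,T];H^m(\R^n))$ for any $T>0$ and any integer
$m\geq m_0/2+\ell$.
\end{theorem}

\begin{remark}{\rm
(1) The linearization of \eqref{model} at rest is $P_N(\delta|D|)\partial_t^2\eta=\Delta\eta$,
where $P_N$ is the Taylor polynomial of $z\coth z$ of degree $2N$. For even $N\geq2$ it changes
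sign, which gives the unbounded growth rates found in \cite{Matsuno2016}. Together with our
theorems and the known results for $N\leq1$, this completes the classification: \eqref{model} is
well-posed in Sobolev spaces on $\R^n$ if $N\leq1$, or if $n=1$ and $N$ is odd. In all other cases
it is ill-posed, either linearly at rest or in the sense of Theorem \ref{th:nonexistence}.

(2) We make no claim about analytic data or variable bottoms.
}\end{remark}

\section{Expansion of the kinetic energy}\label{sec:energy}
In this section all functions are of class $H^\infty$. Each identity involves only finitely many
derivatives and extends to Sobolev spaces of high enough order. Since $G\nabla W$ vanishes on
$\partial\Omega$, integration by parts gives
\begin{equation}\label{symmetry}
\langle\cS W,W'\rangle=\langle G\nabla W,\nabla W'\rangle
=\langle\partial_yG\nabla W,\partial_yG\nabla W'\rangle
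\end{equation}
for all $W,W'\in H^\infty(\Omega)$. Thus $\cS$ and all its powers are symmetric and nonnegative on
$H^\infty(\Omega)$. No boundary condition is needed.

\bigskip
\begin{proof}[Proof of Theorem \ref{th:envelope}]
We put
\begin{equation}\label{defW}
W=-\delta^{-2}\partial_y\Phi=\int_0^y\Delta\Phi\dd y',\qquad V=\int_0^y(\nabla\Phi-u)\dd y' .
\end{equation}
Then $V$ vanishes at $y=0$ and $y=H$, and $-\partial_y^2V=\delta^2\nabla W$. Moreover
$W=\nabla\cdot(yu+V)$. Hence
\begin{equation}\label{resolvent}
V=\delta^2G\nabla W,\qquad (1+\delta^2\cS)W=W_0 .
\end{equation}
Since $\nabla\Phi=u+\partial_yV$ and $\partial_yV$ has vertical mean zero, \eqref{symmetry} and
\eqref{resolvent} give
\[
2K-(Hu,u)=\delta^4\langle\cS W,W\rangle+\delta^2\langle W,W\rangle=\delta^2\langle W,W_0\rangle .
\]
Iterating \eqref{resolvent} we obtain
\begin{equation}\label{Neumann}
W=W^{(N)}+(-\delta^2)^N\cS^NW,\qquad W^{(N)}=\sum_{j=0}^{N-1}(-\delta^2)^jW_j .
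\end{equation}
Therefore $2(K-K_N)=(-1)^N\delta^{2N+2}I_N$, where
\[
I_N=\langle\cS^NW,W_0\rangle=\langle\cS^NW,W\rangle+\delta^2\langle\cS^{N+1}W,W\rangle\geq0 .
\]
The upper bound follows from $I_N+\delta^2I_{N+1}=\langle W_N,W_0\rangle$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $N=2k+1$, then $\delta^2\|\sigma\|_{0,2k}^2\leq CF_N$ for every $\sigma$. The constant $C$
depends only on $n$, $N$, a positive lower bound of $H$, and an upper bound of
$|(\delta\partial)^\gamma\eta|_\infty$ for $|\gamma|\leq2k$.
\end{lemma}

\begin{proof}
The identity $2\sum_{j=0}^{2k}(-z)^j=1+z^{2k}+\sum_{j=0}^{k-1}z^{2j}(1-z)^2$, with
$z=\delta^2\cS$, shows that
\[
4F_N\geq\delta^2\bigl(\langle W_0,W_0\rangle+\delta^{4k}\langle W_k,W_k\rangle\bigr).
\]
Here $\langle W_0,W_0\rangle=\frac13(H^3\sigma,\sigma)$, and
\[
\delta^{2k}W_k=(G^ky)(-\delta^2\Delta)^k\sigma
+\sum_{|\gamma|<2k}c_\gamma(\delta\partial)^\gamma\sigma
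\]
with coefficients $c_\gamma$ bounded on $\Omega$. The integral $\int_0^H(G^ky)^2\dd y$ is a
positive multiple of $H^{4k+3}$. The lower order terms are absorbed by interpolation between
$\|\sigma\|$ and $\|(\delta^2\Delta)^k\sigma\|$.
\end{proof}

The variational derivatives can also be written explicitly. For a function $W(x,y)$ we put
\begin{equation}\label{fg}
f[W]=\delta^2\int_0^HyW\dd y,\qquad
g[W]=\Bigl\{\delta^2\Bigl(H\sigma W-\frac12W^2\Bigr)
-\frac12\delta^4|\partial_yG\nabla W|^2\Bigr\}\Big|_{y=H}.
\end{equation}

\begin{lemma}\label{lem:fg}
We have $f_N=f[W^{(N)}]$, and $g_N$ is obtained from $g[W^{(N)}]$ by discarding the powers of
$\delta$ higher than $\delta^{2N}$.
\end{lemma}

\begin{proof}
For $W$ polynomial in $y$ we consider
\[
\mathscr{F}(\eta,\sigma,W)=\delta^2\langle W,y\sigma\rangle-\frac12\delta^2\langle W,W\rangle
-\frac12\delta^4\langle G\nabla W,\nabla W\rangle .
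\]
Regard $\delta^2$ as an indeterminate. By \eqref{symmetry}, the formal series
$W^{(\infty)}=\sum_j(-\delta^2)^jW_j$ is a critical point of $\mathscr{F}$ with respect to $W$.
The critical value is $\frac12\delta^2\langle W^{(\infty)},W_0\rangle$, whose truncation is $F_N$.
Hence the derivatives of this value with respect to $\sigma$ and $\eta$ may be computed with $W$
held fixed. The first one is $f[W]$. For the second one, let $h$ be a fixed polynomial in $y$ and
$\beta=(\partial_yGh)|_{y=H}$. Then $\partial_H(Gh)=-\beta y/H$ and $\int_0^Hyh\dd y=-H\beta$, so
that $\partial_H\int_0^HhGh\dd y=\beta^2$. This gives $g[W]$.
\end{proof}

\section{Transformation of the system}\label{sec:transform}
In Sections \ref{sec:transform}--\ref{sec:justification} we assume (A) or (B), and
$0<\delta\leq1$. We write
\[
Jv=((\delta\partial)^\gamma v)_{|\gamma|\leq r-1},\qquad Z=(J\eta,J\nabla u).
\]
By \eqref{symmetry}, the $2j$ derivatives in $\langle W_j,W_0\rangle$ can be shared equally
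between the two factors. Therefore $p=\cM u$, where the symmetric operator $\cM=\cM(\eta)$ has the
form
\begin{equation}\label{defM}
(\cM v,w)=(Hv,w)+a(v,w),\qquad a(v,w)=\delta^2(A(J\eta)J\nabla v,J\nabla w).
\end{equation}
Here $A$ is a symmetric matrix of polynomials whose coefficients do not depend on $\delta$. By
Lemma \ref{lem:positive},
\begin{equation}\label{coercive}
C_1^{-1}\|v\|_{0,r}^2\leq(\cM v,v)\leq C_1\|v\|_{0,r}^2,
\end{equation}
where $C_1$ depends on $\eta$ only through $\inf H$ and $|J\eta|_\infty$. This is the only place
where case (A) uses $n=1$: in higher dimensions $F_N$ does not control the solenoidal part of $v$.

Let $a'[\zeta]$ be the derivative of $a$ with respect to $\eta$ in the direction $\zeta$. For a
vector field $e$ we put
\[
b(e;v,w)=a'[-\nabla\cdot(He)](v,w)-a(e\cdot\nabla v,w)-a(v,e\cdot\nabla w).
\]
The highest derivatives cancel in this combination.

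\begin{lemma}\label{lem:b}
There is a trilinear form $B(J\eta)$, polynomial in $J\eta$ with coefficients independent of
$\delta$, such that
$b(e;v,w)=\delta^2\int_{\R^n}B(J\eta)[J\nabla e,J\nabla v,J\nabla w]\dd x$.
\end{lemma}

\begin{proof}
By Leibniz' rule, $J\nabla(e\cdot\nabla v)-e\cdot\nabla J\nabla v$ is bilinear in
$(J\nabla e,J\nabla v)$, and $J\nabla\cdot(He)-e\cdot\nabla J\eta$ is bilinear in
$(J\nabla e,JH)$, with coefficients independent of $\delta$. The remaining terms of $b$ add up to
\[
-\delta^2\int e\cdot\nabla\bigl(A(J\eta)J\nabla v\cdot J\nabla w\bigr)\dd x
=\delta^2\int(\nabla\cdot e)A(J\eta)J\nabla v\cdot J\nabla w\dd x ,
\]
which has the required form.
\end{proof}

Suppose that $(\eta,u)$ satisfies $\partial_t\eta+\nabla\cdot(Hu)=0$. Then the definition of $b$
gives, for any $v(x,t)$,
\begin{equation}\label{dtM}
\frac{\rm d}{{\rm d}t}(\cM v,v)=2(\cM D_tv,v)+b(u;v,v).
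\end{equation}
For a test field $w(x)$ we also have
\[
(\cD p,w)=(\partial_tp,w)-(p,u\cdot\nabla w-w\cdot\nabla u),\qquad
(H\nabla g_N,w)=\frac12a'[-\nabla\cdot(Hw)](u,u).
\]
Inserting \eqref{defM} we obtain
\begin{equation}\label{identity}
\cD p-H\nabla\Bigl(\frac12|u|^2+g_N-\eta\Bigr)=\cM D_tu+H\nabla\eta-Q,
\end{equation}
where, by Lemma \ref{lem:b},
\begin{equation}\label{defQ}
(Q,w)=\frac12b(w;u,u)-b(u;u,w)=\delta^2(q(Z),J\nabla w)
\end{equation}
with a polynomial $q$ independent of $\delta$ such that $q(0)=0$. Thus \eqref{EP} is equivalent to
\begin{equation}\label{system}
D_t\eta+H\nabla\cdot u=0,\qquad \cM D_tu+H\nabla\eta=Q .
\end{equation}
Taking $v=w=u$ in \eqref{dtM} and \eqref{defQ}, we see that $(\cM u,u)+\|\eta\|^2$ is conserved.

\section{Uniform estimates and global existence}\label{sec:estimates}
Let $m>n/2+2$. We will use the calculus inequality
\begin{equation}\label{GN}
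\|(\partial^\beta v)(\partial^\gamma w)\|\lesssim|v|_\infty\|w\|_l+|w|_\infty\|v\|_l
\qquad(|\beta|+|\gamma|\leq l).
\end{equation}
It shows that $\|\cdot\|_{m-1}+\delta\|\cdot\|_m$ is an algebra norm, up to a constant independent
of $\delta$. From the definitions,
\begin{equation}\label{Zbound}
\|Z\|_{m-1}+\delta\|Z\|_m\lesssim\|U\|_{X^m}.
\end{equation}
Also, if $(h,w)=\delta^2(h',J\nabla w)$ for all $w$, then
\begin{equation}\label{dual}
\|h\|_{l,-r}\lesssim\delta\|h'\|_l .
\end{equation}
In the next two lemmas we assume that
\begin{equation}\label{assume}
\|U\|_{X^m}\leq M_1,\qquad H\geq c_0/2 .
\end{equation}
We denote by $C_2$ constants depending on $(M_1,c_0)$, and by $C_1$ constants depending only on
$c_0$ and on a bound of $|J\eta|_\infty$. Both may depend on $m,n,N,r$, but not on $\delta$.

\begin{lemma}\label{lem:elliptic}
For $1\leq|\alpha|\leq m$ and $0\leq l\leq m$ we have
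\[
\|[\partial^\alpha,\cM]v\|_{0,-r}\leq C_2\|v\|_{|\alpha|-1,r},\qquad
C_2^{-1}\|v\|_{l,r}\leq\|\cM v\|_{l,-r}\leq C_2\|v\|_{l,r},
\]
and $\cM:H^{l+r}\to H^{l-r}$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{dual} the commutator is bounded by
$\|[\partial^\alpha,H]v\|+\delta\|[\partial^\alpha,A]J\nabla v\|$, and the first term is harmless.
If $|\alpha|\leq m-1$, we use the standard estimate
$\|[\partial^\alpha,A]h\|\lesssim\|\nabla A\|_{m-2}\|h\|_{|\alpha|-1}$. If $|\alpha|=m$, then
\eqref{GN} and \eqref{Zbound} give
\[
\delta\|[\partial^\alpha,A]J\nabla v\|
\lesssim|\nabla A|_\infty\,\delta\|J\nabla v\|_{m-1}
+\delta\|\nabla A\|_{m-1}\|J\nabla v\|_{m-2}\leq C_2\|v\|_{m-1,r}.
\]
For $l=0$ the other assertions follow from \eqref{coercive} and the Lax--Milgram theorem. For
$l\geq1$ they follow by induction from the commutator estimate, the regularity being obtained
with difference quotients.
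\end{proof}

The following stability estimate gives both the uniform bound and the error estimate.

\begin{lemma}\label{lem:stability}
Let $U\in C([0,T];X^m)$ solve \eqref{system} and satisfy \eqref{assume}. Let
$\tilde U=(\tilde\eta,\tilde u)$ solve \eqref{system} with an additional term $\rho$ on the
right-hand side of the second equation, and suppose that
$\|\tilde U\|_{m+r+1}+\|\partial_t\tilde u\|_{m+r}\leq M_1$. Then
\[
\|(U-\tilde U)(t)\|_{X^m}^2\leq C_1e^{C_2t}
\Bigl(\|(U-\tilde U)(0)\|_{X^m}^2+C_2\int_0^t\|\rho\|_m^2\dd t'\Bigr).
\]
\end{lemma}

\begin{proof}
We put $(\zeta,w)=U-\tilde U$ and mark by a tilde the quantities formed with $\tilde U$. Then
\begin{equation}\label{difference}
D_t\zeta+H\nabla\cdot w=R_1,\qquad \cM D_tw+H\nabla\zeta=R_2,
\end{equation}
where $R_1=-w\cdot\nabla\tilde\eta-\zeta\nabla\cdot\tilde u$ and
\[
R_2=-\cM(w\cdot\nabla\tilde u)-(\cM-\tilde\cM)\tilde D_t\tilde u-\zeta\nabla\tilde\eta
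+Q-\tilde Q-\rho .
\]
We use the energy
\[
\mathscr{E}=\sum_{|\alpha|\leq m}\bigl\{\|\partial^\alpha\zeta\|^2
+(\cM\partial^\alpha w,\partial^\alpha w)+\delta^2\|J\partial^\alpha\zeta\|^2\bigr\}.
\]
By \eqref{coercive} it is equivalent to $\|U-\tilde U\|_{X^m}^2$ with a constant $C_1$. The
algebra property and \eqref{Zbound} give
\[
\delta\|q(Z)-q(\tilde Z)\|_m
+\delta\|(A(J\eta)-A(J\tilde\eta))J\nabla\tilde D_t\tilde u\|_m\leq C_2\mathscr{E}^{1/2}.
\]
Put $\mathscr{R}=\mathscr{E}^{1/2}+\|\rho\|_m$. From \eqref{GN}, \eqref{dual}, and
Lemma \ref{lem:elliptic} we obtain first
\[
\|R_1\|_m+\delta\|JR_1\|_m+\|R_2\|_{m,-r}\leq C_2\mathscr{R},
\]
and then, by the second equation in \eqref{difference},
$\|D_tw\|_{m-1,r}\leq C_2\mathscr{R}$.

For $|\alpha|\leq m$ we have
\begin{align*}
D_t\partial^\alpha\zeta+H\nabla\cdot\partial^\alpha w
&=\partial^\alpha R_1-[\partial^\alpha,u\cdot\nabla]\zeta-[\partial^\alpha,H]\nabla\cdot w,\\
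\cM D_t\partial^\alpha w+H\nabla\partial^\alpha\zeta
&=\partial^\alpha R_2-[\partial^\alpha,\cM]D_tw-\cM[\partial^\alpha,u\cdot\nabla]w
-[\partial^\alpha,H]\nabla\zeta .
\end{align*}
Applying \eqref{GN} to $\nabla u$ and $\nabla w$ gives
$\|[\partial^\alpha,u\cdot\nabla]w\|_{0,r}\lesssim\|u\|_{m,r}\|w\|_{m,r}$. Hence the right-hand
sides are bounded by $C_2\mathscr{R}$ in the norms $\|\cdot\|$ and $\|\cdot\|_{0,-r}$,
respectively. We pair the equations with $\partial^\alpha\zeta$ and $\partial^\alpha w$ and add
them. The two coupling terms sum to $-((\partial^\alpha\zeta)\nabla\eta,\partial^\alpha w)$. We
then use \eqref{dtM}, in which $|b(u;v,v)|\leq C_2\|v\|_{0,r}^2$ by Lemma \ref{lem:b}. This bounds
the time derivative of the first two terms of $\mathscr{E}$ by $C_2\mathscr{R}^2$.

The last term of $\mathscr{E}$ is estimated from the first equation in \eqref{difference} alone.
Indeed, for $0\leq j\leq r-1$ and $|\beta|\leq m+j$, \eqref{GN} gives
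\begin{align*}
\delta^{j+1}\|\partial^\beta(H\nabla\cdot w)\|
&\lesssim\delta^{j+1}\bigl((1+|\eta|_\infty)\|w\|_{m+j+1}+|\nabla w|_\infty\|\eta\|_{m+j}\bigr),\\
\delta^{j+1}\|[\partial^\beta,u\cdot\nabla]\zeta\|
&\lesssim\delta^{j+1}\bigl(|\nabla u|_\infty\|\zeta\|_{m+j}+|\nabla\zeta|_\infty\|u\|_{m+j}\bigr),
\end{align*}
and both are at most $C_2\mathscr{E}^{1/2}$. As usual for transport equations, the computations
at the highest order are justified by Friedrichs' mollifiers. We arrive at
$\frac{\rm d}{{\rm d}t}\mathscr{E}\leq C_2(\mathscr{E}+\|\rho\|_m^2)$, and Gronwall's inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence} (1)]
We first fix $\delta$ and write \eqref{system} as
\begin{equation}\label{transport}
D_tU=\mathscr{N}(U),\qquad \mathscr{N}(U)=\bigl(-H\nabla\cdot u,\ \cM^{-1}(Q-H\nabla\eta)\bigr).
\end{equation}
On the set \eqref{assume}, the map $\mathscr{N}$ is bounded in $X^m$ and Lipschitz continuous in
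$X^{m-1}$. This follows from Lemma \ref{lem:elliptic}, \eqref{dual}, and the formula
$\cM^{-1}-\tilde\cM^{-1}=\cM^{-1}(\tilde\cM-\cM)\tilde\cM^{-1}$. Thus \eqref{transport} is a
transport equation whose source term loses no derivative. For a short time the iteration
$(\partial_t+u^{j}\cdot\nabla)U^{j+1}=\mathscr{N}(U^{j})$ is bounded in $X^m$ and contracting in
$X^{m-1}$. It yields in the standard way a unique solution in $C([0,T];X^m)$, with Lipschitz
dependence in $X^{m-1}$. The solution continues as long as $\|U\|_{X^m}$ and $|1/H|_\infty$ remain
bounded.

It remains to bound the lifespan from below uniformly in $\delta$. As long as \eqref{assume}
holds, we have $|J\partial_t\eta|_\infty\lesssim\|J(Hu)\|_{m-1}\leq C_2$. For
$C_2t\leq\min\{1,c_0/4\}$ it follows that $H\geq3c_0/4$ and
$|J\eta|_\infty\leq|J\eta_{(0)}|_\infty+1$, so that $C_1$ depends only on $(M_0,c_0)$.
Lemma \ref{lem:stability} with $\tilde U=0$ gives $\|U(t)\|_{X^m}^2\leq C_1e^{C_2t}M_0^2$. We choose
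$M_1^2=4C_1M_0^2$ and then $T=C_2^{-1}\min\{1,c_0/4\}$. By continuity \eqref{assume} holds on
$[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence} (2)]
Now $\delta$ is fixed. Suppose that the maximal time of existence is finite. Constants $C$ may
depend on this time, on $\delta$, and on the data. Since $F_N\geq0$, conservation of energy bounds
$\|\eta\|$, $(Hu,u)$, and $\|\nabla^ru\|$. By the Gagliardo--Nirenberg inequality,
\[
\|u\|^2\leq(Hu,u)+\|\eta\|\,|u|_4^2\leq C+C\|u\|^{2-n/(2r)} .
\]
Hence $\|u\|_r\leq C$. The first equation in \eqref{system} then gives $H\geq1/C$ and
$\|\eta\|_{r-1}\leq C$. As $r>N+n/2+1$, both $\eta$ and $u$ are bounded in $W^{N,\infty}$.

We next claim that $h=Q-H\nabla\eta$ satisfies
\begin{equation}\label{tame}
\|h\|_{-r}\leq C,\qquad \|h\|_{m-r}\leq C\|U\|_{X^m}.
\end{equation}
The term $H\nabla\eta$ and the part of $Q$ coming from $F_N$ are sums of derivatives of order at
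most $N$ of polynomials in $\partial^\alpha\eta$ ($|\alpha|<N$) and $\partial^\beta u$
($|\beta|\leq N$) without constant term. For them \eqref{tame} follows from \eqref{GN}. The rest
of $Q$ is a sum of terms $\partial^\gamma((\partial^\alpha u)(\partial^\beta u))$ with
$1\leq|\alpha|,|\beta|,|\gamma|\leq r$ and $|\alpha|+|\beta|+|\gamma|=2r+1$. The product of three
functions in $H^{r-|\alpha|}$, $H^{r-|\beta|}$, $H^{r-|\gamma|}$ is integrable, because these
indices are nonnegative and their sum is $r-1>n/2$. This gives the first bound. Since $m\geq r$,
\eqref{GN} bounds the $H^{m-r}$-norm of the same terms by $C|\nabla u|_\infty\|u\|_{m+r}$, which
gives the second one.

Let $v=\cM^{-1}h$. By \eqref{tame} and $F_N\geq0$ we have $\|v\|_r\leq C$, so $v$ is bounded in
$W^{N,\infty}$. The operator $\cM-(-\delta^2\Delta)^r$ is in divergence form, with at most $N$
derivatives on each side. Therefore
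\[
\|v\|_{m+r}\leq C\bigl(\|h\|_{m-r}+\|v\|_{m+N}+\|\eta\|_{m+N-1}\bigr),
\]
and $\|v\|_{m+N}$ is absorbed by interpolation. We conclude that
$\|\mathscr{N}(U)\|_{X^m}\leq C(1+\|U\|_{X^m})$. Since $\nabla U$ is bounded, the energy estimate
for \eqref{transport} and Gronwall's inequality keep $\|U\|_{X^m}$ bounded. This contradicts
maximality.
\end{proof}

\section{Consistency and rigorous justification}\label{sec:justification}
Water waves satisfy a system of exactly the form \eqref{model}, with the exact function $W$ in
place of its truncated series.

\begin{lemma}\label{lem:exact}
Let $(\eta,\phi)$ be a smooth solution of \eqref{WW}, and define $u$ and $W$ by \eqref{average}
and \eqref{defW}. Then $\partial_t\eta+\nabla\cdot(Hu)=0$ and
\[
H\nabla\phi=Hu-\nabla f[W],\qquad
\cD(H\nabla\phi)=H\nabla\Bigl(\frac12|u|^2+g[W]-\eta\Bigr).
\]
\end{lemma}

\begin{proof}
The equation for $\eta$ is the first equation in \eqref{WW}. Integration by parts gives
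$\int_0^H(\Phi-\phi)\dd y=f[W]$, and the gradient of this identity is the formula for
$H\nabla\phi$. The second equation in \eqref{WW} is Bernoulli's law
\begin{equation}\label{Bernoulli}
\partial_t\Phi+\frac12|\nabla\Phi|^2+\frac12\delta^2W^2+\eta=0\qquad\mbox{on}\quad y=H .
\end{equation}
Since $D_t\eta=-H\sigma$ and $\partial_y\Phi=-\delta^2W$, we have on $y=H$
\[
D_t\phi=\partial_t\Phi+u\cdot\nabla\Phi+\delta^2H\sigma W
=\frac12|u|^2-\frac12|\nabla\Phi-u|^2+\delta^2\Bigl(H\sigma W-\frac12W^2\Bigr)-\eta .
\]
By \eqref{resolvent}, $\nabla\Phi-u=\delta^2\partial_yG\nabla W$, so the right-hand side is
$\frac12|u|^2+g[W]-\eta$. Finally, $\cD(H\nabla\phi)=H\nabla D_t\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:justification}]
We use the following uniform elliptic estimate; see \cite{Iguchi2009} or
\cite[Chapter 2]{Lannes}. For each $l$ there is $l'$ such that, if $\|\eta\|_{l'}\leq M_0$ and
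$H\geq c_0$, then the solution of \eqref{Laplace} satisfies
$\|\nabla\Phi\|_{H^l(\Omega)}\leq C\|\nabla\phi\|_{l'}$ with $C$ independent of $\delta\in(0,1]$.

We apply this estimate to the potential $\Phi$ of the water wave, and also to $\partial_t\Phi$,
which solves \eqref{Laplace} with the boundary value given by \eqref{Bernoulli}. In view of
\eqref{average} and \eqref{defW}, the functions $\eta^\WW$, $u^\WW$, $W$ and their first time
derivatives are then bounded, uniformly in $\delta$, in Sobolev spaces whose order tends to
infinity with $m_1$. By \eqref{Neumann} and Lemma \ref{lem:fg}, in the same sense,
\[
f[W]-f_N,\quad \partial_t(f[W]-f_N),\quad g[W]-g_N\quad\mbox{are}\quad O(\delta^{2N+2}).
\]
In case (B) the term $\cD(-\delta^2\Delta)^ru^\WW$ is $O(\delta^{2r})$, and $r>N+1$. Thus, for
$m_1$ large enough, Lemma \ref{lem:exact} and \eqref{identity} show that
$\tilde U=(\eta^\WW,u^\WW)$ satisfies the hypotheses of Lemma \ref{lem:stability} with
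$\|\rho\|_m\leq C\delta^{2N+2}$.

Let $U$ be the solution with the same initial data. As long as $t\leq T$,
$\|U-\tilde U\|_{X^m}\leq1$, and $H\geq c_0/2$, Lemma \ref{lem:stability} gives
$\|U-\tilde U\|_{X^m}\leq C\delta^{2N+2}$. If $\delta_0$ is small, this improves the last two
conditions strictly. Hence $U$ exists, and the estimate holds, on all of $[0,T]$.
\end{proof}

\section{Ill-posedness in two and more dimensions}\label{sec:ill}
In this section $n\geq2$, $\kappa=0$, $\delta$ is fixed, and
\[
N=2k+1\geq3,\qquad d=2k-1\geq1 .
\]
We begin with the principal part of the derivatives $f_N'[\zeta,s]$ and $g_N'[\zeta,s]$ of $f_N$
and $g_N$ at $(\eta,\sigma)$ in the direction $(\zeta,s)$. We assign the {\it weight} $|\alpha|$
to $\partial^\alpha\eta$ and $\partial^\alpha\zeta$, and the weight $|\alpha|-1$ to
$\partial^\alpha\sigma$ and $\partial^\alpha s$. We also put
\begin{equation}\label{profiles}
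e_1=|\xi|^{2k}G^ky,\qquad
e_2=-\frac{\rm i}{3}H|\xi|^{2k-2}(\xi\cdot\nabla\sigma)\,G^{k-1}y .
\end{equation}

\begin{lemma}\label{lem:Hessian}
The derivatives of $(\zeta,s)$ which occur in $f_N'[\zeta,s]$ and in $g_N'[\zeta,s]$ have weight
at most $2d+1$ and $2d$, respectively. The parts of these maximal weights have the symbols
\[
\delta^{2N}\int_0^H(e_1\hat s+e_2\hat\zeta)\,\overline{e_1}\dd y\qquad\mbox{and}\qquad
\delta^{2N}\int_0^H(e_1\hat s+e_2\hat\zeta)\,\overline{e_2}\dd y .
\]
\end{lemma}

\begin{proof}
The second variation of $F_N$ is the symmetric bilinear form
$(f_N'[\zeta,s],s_1)+(g_N'[\zeta,s],\zeta_1)$. It suffices to show that it equals
$\delta^{2N}\langle\mathcal{P}(\zeta,s),\mathcal{P}(\zeta_1,s_1)\rangle$, where
\[
\mathcal{P}(\zeta,s)=(G^ky)(-\Delta)^ks
-\frac13H(G^{k-1}y)\,\nabla\sigma\cdot\nabla(-\Delta)^{k-1}\zeta ,
\]
up to terms in which the two variations have total weight at most $2d-1$.

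For $j\geq1$ we write $\langle W_j,W_0\rangle=\langle G\nabla W_{j-1},y\nabla\sigma\rangle$. In
each monomial of the integrand both factors $\sigma$ are differentiated. So every factor has
nonnegative weight, and the total weight is $2j-2$. For $j\leq2k-1$ this is at most $2d-2$, and
these terms are negligible. The term with $j=0$ contains no derivative and is negligible too.

The remaining term of $F_N$ is $\frac12\delta^{2N}\langle W_k,W_k\rangle$. Each monomial of $W_k$
has total weight $d$, and its factors have nonnegative weights. Hence the second variation of
$W_k$ contributes only terms of weight at most $d\leq2d-1$. In the first variation of $W_k$, the
weight $d$ is reached only by monomials in which one factor carries all the weight. By
\eqref{W1} and $W_k=\cS^{k-1}W_1$, their sum is $\mathcal{P}(\eta,\sigma)$. Varying the factor of
weight $d$ gives $\mathcal{P}(\zeta,s)$.
\end{proof}

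The polynomial $G^jy$ has degree exactly $2j+1$ in $y$. So $e_1$ and $e_2$ are linearly independent
when $\xi\cdot\nabla\sigma\neq0$. Therefore \eqref{oblique} means that
\begin{equation}\label{munu}
\mu=\delta^{2N}\min_{z\in\mathbf{C}}\int_0^H|ze_1+e_2|^2\dd y
\qquad\mbox{and}\qquad
\nu=\frac{|\xi\wedge\nabla\eta|^2}{H|\xi|^2}
\end{equation}
are both positive at $(x,t,\xi)=(x_0,0,\xi_0)$. We shall see that short perturbations obey
$D_t^2\zeta=\mu\nu\zeta$ to leading order. For $N=3$ we have
$\mu=\delta^6H^5(\xi\cdot\nabla\sigma)^2/90$, which gives \eqref{rate}.

\bigskip
\begin{proof}[Proof of Theorem \ref{th:smoothing}]
In exponents, $c$ denotes integers depending only on $(n,N)$. Other constants may depend on the
solution and on $m$, but not on $\lambda$.

\medskip\noindent
{\it Step 1. A polynomial system.} \
By \eqref{EP}, the field $v=p/H\in C([-T,T];H^{m-2N})$ satisfies
$D_tv+\sum_jv_j\nabla u_j=\nabla(\frac12|u|^2+g_N-\eta)$. Its curl solves a linear homogeneous
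transport equation and so remains zero. We choose $\phi(0)$ with $\nabla\phi(0)=v(0)$ and define
$\phi(t)$ by $\partial_t\phi=-u\cdot v+\frac12|u|^2+g_N-\eta$. Then $\nabla\phi=v$ for all $t$.
Regarding $\sigma$ and $f=f_N$ as further unknowns, we have
\begin{equation}\label{polynomial}
\left\{
\begin{array}{l}
\partial_t\eta+u\cdot\nabla\eta+H\sigma=0,\\[0.5ex]
\partial_t\phi+u\cdot\nabla\phi-\frac12|u|^2+\eta-g_N(\eta,\sigma)=0,\\[0.5ex]
Hu-H\nabla\phi-\nabla f=0,\qquad \nabla\cdot u-\sigma=0,\qquad f_N(\eta,\sigma)-f=0 .
\end{array}
\right.
\end{equation}
All nonlinearities are polynomials, and $(\eta,\nabla\phi,u,f,\sigma)\in C([-T,T];H^{m-2N})$.

\medskip\noindent
{\it Step 2. The equations for high frequencies.} \
Let $\Pi\in C_0^\infty(\{|\xi|<\varepsilon\})$ be real, even, and equal to $1$ near $0$. Here
$\varepsilon$ times the degree of \eqref{polynomial} is less than $1/2$. We split each unknown
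into its low part, obtained by applying $\Pi(D/\lambda)$, and its high part. We denote the high
parts of $(\eta,\phi,u,f,\sigma)$ by $(\zeta,\psi,w,h,s)$. These, and their derivatives up to a
fixed order, are $O(\lambda^{-m+c})$ in $L^2\cap L^\infty$, uniformly in $t$.

We expand \eqref{polynomial} around the low parts. The terms with no high factor have their
spectrum in $\{|\xi|\leq\lambda/2\}$. The terms with two or more high factors are
$O(\lambda^{-2m+c})$ in $L^2$. Writing $\equiv$ for equality modulo terms of these two kinds, we
obtain
\begin{equation}\label{linearized}
\left\{
\begin{array}{l}
D_t\zeta+w\cdot\nabla\eta+\sigma\zeta+Hs\equiv0,\\[0.5ex]
D_t\psi-g_N'[\zeta,s]+w\cdot(\nabla\phi-u)+\zeta\equiv0,\\[0.5ex]
Hw-\nabla\chi+\psi\nabla\eta+\zeta(u-\nabla\phi)\equiv0,\\[0.5ex]
\nabla\cdot w-s\equiv0,\\[0.5ex]
f_N'[\zeta,s]-\chi+H\psi\equiv0,
\end{array}
\right.
\end{equation}
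where $\chi=h+H\psi$. In \eqref{linearized} and in the definition of $\chi$, all coefficients are
formed with the low parts. We introduce
\[
Y=(Y_1,\ldots,Y_5)=(\zeta,\ \lambda^{-d}\psi,\ \lambda^{-d}w,\ \lambda^{1-d}\chi,\ \lambda s)
\]
and multiply the five equations by $\lambda^{-d}$, $\lambda^{-2d}$, $\lambda^{-d}$,
$\lambda^{-d-1}$, $\lambda^{-2d-1}$, respectively. By Lemma \ref{lem:Hessian} and $d\geq1$, their
left-hand sides become
\[
\cL Y=\lambda^{-d}E(\partial_t+u_*\cdot\nabla)Y
+\sum_{|\alpha|\leq2d+2}C_\alpha(x,t;\lambda)(D/\lambda)^\alpha Y .
\]
Here $E$ is the projection on the first two components and $u_*=u(x_0,0)$. The matrices
$C_\alpha$ and their $x$-derivatives up to order $m-c$ are bounded uniformly in $(x,t,\lambda)$,
and $C_\alpha$ tends to a limit $C_\alpha^*$ as $(x,t,\lambda)\to(x_0,0,\infty)$.

In the rest of the proof $\|\cdot\|_*$ is the norm of $L^2(\R^n\times(-T,T))$. We have shown that
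\begin{equation}\label{residual}
\|\omega(D/\lambda)\cL Y\|_*\lesssim\lambda^{-2m+c},\qquad
\|(D/\lambda)^\alpha Y\|_*\lesssim\lambda^{-m+c}
\end{equation}
for every $\omega\in C_0^\infty(\{|\xi|>1/2\})$ and $|\alpha|\leq2d+2$.

\medskip\noindent
{\it Step 3. Ellipticity.} \
Let $\cL_*$ be the operator with the constant coefficients $C_\alpha^*$. Replace
$\lambda^{-d}(\partial_t+u_*\cdot\nabla)$ by ${\rm i}\tau$, $\tau\in\R$, and $D/\lambda$ by $\xi$.
The symbol of $\cL_*$ then maps $Y$ to the five quantities
\begin{gather*}
{\rm i}\tau Y_1+Y_3\cdot\nabla\eta,\qquad
{\rm i}\tau Y_2-\delta^{2N}\int_0^H(e_1Y_5+e_2Y_1)\overline{e_2}\dd y,\\
HY_3-{\rm i}\xi Y_4+Y_2\nabla\eta,\qquad {\rm i}\xi\cdot Y_3,\qquad
\delta^{2N}\int_0^H(e_1Y_5+e_2Y_1)\overline{e_1}\dd y,
\end{gather*}
with the coefficients evaluated at $(x_0,0)$. Suppose that these quantities are prescribed. The
third and the fourth determine $Y_3$ and $Y_4$ in terms of $Y_2$. Up to the prescribed data,
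$Y_3$ is $-Y_2/H$ times the component of $\nabla\eta$ orthogonal to $\xi$. The fifth determines
$Y_5$ in terms of $Y_1$. After substitution, the first two form a system for $(Y_1,Y_2)$ with the
matrix
\[
\begin{pmatrix}{\rm i}\tau&-\nu\\-\mu&{\rm i}\tau\end{pmatrix},
\]
whose determinant is $-(\tau^2+\mu\nu)$. Hence the symbol has an inverse which is bounded
uniformly for $\tau\in\R$ and for $\xi$ in a small ball $\mathscr{B}\subset\{|\xi|>1/2\}$ around
$\xi_0$.

We fix $\omega_*\in C_0^\infty(\mathscr{B})$ equal to $1$ on a smaller ball $\mathscr{B}'$ around
$\xi_0$. Let $P=\theta(x,t)\omega(D/\lambda)$, where $\omega\in C_0^\infty(\mathscr{B}')$,
$\theta\in C_0^\infty(\mathscr{O})$, and $\mathscr{O}$ is a small neighborhood of $(x_0,0)$. By
Plancherel's theorem,
\[
\|\omega_*(D/\lambda)PY\|_*\leq C\|\cL_*PY\|_*
\]
with $C$ independent of $\theta$, $\omega$, and $\lambda$. Since $\theta$ is smooth, the operators
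$(D/\lambda)^\alpha(1-\omega_*(D/\lambda))P$ are $O(\lambda^{-\infty})$ on $L^2$. The function $PY$
is supported in $\mathscr{O}$, where $C_\alpha-C_\alpha^*$ is as small as we wish if $\mathscr{O}$
is small and $\lambda$ is large. So $(\cL-\cL_*)PY$ can be absorbed, and
\begin{equation}\label{ellipticP}
\sum_{|\alpha|\leq2d+2}\|(D/\lambda)^\alpha PY\|_*\lesssim\|\cL PY\|_*+\lambda^{-2m}.
\end{equation}

\medskip\noindent
{\it Step 4. Iteration.} \
We choose such operators $P_j=\theta_j\omega_j(D/\lambda)$ for $0\leq j\leq m+1$. We require that
$\theta_0=1$ near $(x_0,0)$, $\omega_0=1$ near $\xi_0$, and that $\theta_{j+1}$, $\omega_{j+1}$
equal $1$ near the supports of $\theta_j$, $\omega_j$. Taylor's formula in the convolution kernel
of $\omega_j(D/\lambda)$ gives, in the operator norm on $L^2$,
\[
\omega_j(D/\lambda)C_\alpha=\sum_{|\beta|<m-c}\frac{\lambda^{-|\beta|}}{\beta!}
(D^\beta C_\alpha)(\partial^\beta\omega_j)(D/\lambda)+O(\lambda^{-m+c}).
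\]
By this formula, Leibniz' rule, and \eqref{residual}, $[\cL,P_j]Y$ is, up to
$O(\lambda^{-2m+c})$, a finite sum of terms $\lambda^{-1}\tilde\theta\,\tilde\omega(D/\lambda)Y$.
Here $\tilde\theta$ is uniformly bounded and supported in ${\rm supp}\,\theta_j$, and
$\tilde\omega$ is smooth and supported in ${\rm supp}\,\omega_j$. The kernel of
$\tilde\omega(D/\lambda)$ decays rapidly, so that
$\tilde\theta\,\tilde\omega(D/\lambda)=\tilde\theta\,\tilde\omega(D/\lambda)P_{j+1}
+O(\lambda^{-\infty})$. Together with \eqref{residual} this gives
\[
\|\cL P_jY\|_*\lesssim\lambda^{-1}\|P_{j+1}Y\|_*+\lambda^{-2m+c}.
\]
We start from $\|P_{m+1}Y\|_*\lesssim\lambda^{-m+c}$ and use this inequality and
\eqref{ellipticP} alternately. We find that $\cL P_0Y$ and $(D/\lambda)^\alpha P_0Y$,
$|\alpha|\leq2d+2$, are $O(\lambda^{-2m+c})$ in $\|\cdot\|_*$. The first component of $\cL P_0Y$
then shows that $\|\partial_t(P_0\zeta)\|_*\lesssim\lambda^{-2m+c}$. Since $P_0\zeta$ has compact
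support in time, $\|(P_0\zeta)(0)\|\lesssim\lambda^{-2m+c}$. Finally
$\omega_0(D/\lambda)\zeta=\omega_0(D/\lambda)\eta$, and the theorem follows with
$\theta=\theta_0(\cdot,0)$ and $\omega=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonexistence}]
We put $l=m_0+2N$ and fix $x_0\neq0$. Let $\Gamma\in H^l(\R^n)$ be the even function with
$\hat\Gamma(\xi)=(1+|\xi|^2)^{-l/2-(n+1)/4}$. For small $\varepsilon>0$ we set
\[
\eta_{(0)}=\varepsilon\bigl(\Gamma(\cdot-x_0)+\Gamma(\cdot+x_0)+\eta_1\bigr),\qquad
\sigma_{(0)}=\varepsilon\Delta\psi_1 .
\]
Here $\eta_1\in C_0^\infty$ is even, $\psi_1\in C_0^\infty$ is odd, and they are chosen so that
$\nabla\eta_{(0)}(x_0)\neq0$ and $\nabla\sigma_{(0)}(x_0)\neq0$. Since $n\geq2$, some unit vector
$\xi_0$ satisfies \eqref{oblique}. With the Leray projection $\mathbf{P}$ we define
\[
u_{(0)}=\varepsilon\nabla\psi_1
+\mathbf{P}\biggl(\frac{\nabla f_N(\eta_{(0)},\sigma_{(0)})}{1+\eta_{(0)}}\biggr).
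\]
Then $\nabla\cdot u_{(0)}=\sigma_{(0)}$. The pair $(\eta_{(0)},u_{(0)})$ is irrotational, even in
$x$, and $O(\varepsilon)$ in $H^{m_0}$.

Suppose that a solution exists in $C([0,T];H^m)$ with $m\geq m_0/2+\ell$. The equations are
invariant under $(\eta,u)(x,t)\mapsto(\eta,u)(-x,-t)$, so the solution extends to $[-T,T]$.
Theorem \ref{th:smoothing} and $2m-\ell\geq l+1$ give
\[
\|\theta\,\omega(D/\lambda)\eta_{(0)}\|=O(\lambda^{-l-1}).
\]
On the other hand,
$\omega(D/\lambda)\Gamma(x)=\lambda^{-l-1/2}\lambda^{n/2}\Gamma_\lambda(\lambda x)$, where
$\Gamma_\lambda$ converges in the Schwartz class to a nonzero function as $\lambda\to\infty$. The
two translates concentrate at $x_0$ and at $-x_0$, the contribution of $\eta_1$ is
$O(\lambda^{-\infty})$, and $\theta=1$ near $x_0$. Hence
$\|\theta\,\omega(D/\lambda)\eta_{(0)}\|\gtrsim\lambda^{-l-1/2}$, a contradiction.
\end{proof}

\end{document}
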